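# Forcing isomorphism: one Cohen real suffices, and ZFC does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laskowski and Shelah proved that a small superstable theory with a type of infinite multiplicity has, after a preliminary ccc forcing, non-isomorphic models that a further ccc forcing makes isomorphic. They asked whether the preliminary forcing is needed. We show that it can be omitted whenever there is a nonmeagre set of reals of size $\aleph_1$. In every universe it can be replaced by a single Cohen real, which works for all theories at once. We also weaken the smallness hypothesis. In the other direction, we construct a small weakly minimal theory with a type of infinite multiplicity that has no such pair of models under $\mathrm{MA}_{\aleph_1}$. Their question is therefore independent of ZFC.

## 1. Introduction

Theories are countable and complete. Two structures are *ccc-twins* if they are not isomorphic, but some ccc forcing makes them isomorphic. A theory is *small* if it has countably many complete types over $\emptyset$. It is *classifiable* if it is superstable with NDOP and NOTOP.

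The best previous general results on which theories have ccc-twins are the following.

* **Baldwin, Laskowski and Shelah [BLS].** Every non-classifiable theory has ccc-twins of size $2^{\aleph_0}$. So do certain classifiable theories.
* **Laskowski and Shelah [LS, Theorem 4.1].** If $T$ is small and superstable and has a type of infinite multiplicity, then a ccc forcing constructed from $T$ forces that $T$ has ccc-twins.

It is left open in [LS] whether the twins in the second result exist in the ground universe. The general problem of characterizing the theories with ccc-twins is [S2, Problem 4.18]. Shelah restated it in 2025 [S3, Problem 0.9], citing these two results as the known partial answers.

For a stable theory, $C\subseteq B$ and $p\in S_n(C)$, let $\mathrm{NF}(p,B)$ be the compact space of nonforking extensions of $p$ to $B$. We replace smallness by the following condition.

**(I)** For all finite $C\subseteq B$ and all $p\in S_n(C)$, the isolated points of $\mathrm{NF}(p,B)$ are dense.

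Condition (I) holds whenever these spaces are countable, so it holds in small theories. It is strictly weaker than smallness. For example, give $2^\omega\times 2^\omega$ unary predicates for the digits of the first coordinate, and the relations "the second coordinates agree up to $n$". Its theory is superstable, satisfies (I), has types of infinite multiplicity, and is not small. The last example of [LS] shows that (I) cannot simply be dropped below.

**Theorem A.** *Assume one of the following.*

1. *There is a nonmeagre set of reals of size $\aleph_1$, and $\kappa=\aleph_1$.*
2. *The universe is an extension of some model of ZFC by one Cohen real, and $\aleph_1\le\kappa\le2^{\aleph_0}$.*

*Let $T$ be superstable, satisfy (I), and have a type of infinite multiplicity over a finite set. Then $T$ has ccc-twins.*

*If $T$ is classifiable, it has models $M^*$ and $M_i$ $(i<2^\kappa)$, all of size $\kappa$, such that none of them elementarily embeds in another and every $M_i$ is a ccc-twin of $M^*$.*

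Case 1 holds under CH, and it is also consistent with a large continuum. In case 2, $T$ need not belong to the ground model.

**Theorem B.** *There is a small weakly minimal theory $T^*$, whose unique 1-type over $\emptyset$ has infinite multiplicity, with the following properties.*

1. *No $\sigma$-linked forcing makes non-isomorphic models of $T^*$ isomorphic.*
2. *If $\mathrm{MA}_{\aleph_1}$ or the Open Colouring Axiom holds, then $T^*$ has no ccc-twins of any cardinality.*

Thus Theorem A needs a set-theoretic hypothesis, and "ccc" in its conclusion cannot be strengthened to "$\sigma$-linked".

**Corollary C.** *The statement "every small theory that is not $\omega$-stable has ccc-twins" is independent of ZFC. Over any universe, both it and its negation can be forced by ccc forcing. The same holds for the statement "$T^*$ has ccc-twins".*

*Proof.* A small superstable theory in which all types over finite sets have finite multiplicity is $\omega$-stable. So, by Theorem A and [BLS], both statements hold after adding a Cohen real. By Theorem B, both fail after the usual ccc forcing of $\mathrm{MA}_{\aleph_1}$. ∎

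In particular, no property of theories that is absolute under ccc forcing can be proved in ZFC to characterize the theories with ccc-twins.

From [LS] we take the idea of using prime models over independent countable blocks, and forcing with finite maps that respect the blocks. In place of their measure we use Newelski's $m$-independence [N]; the possibility of using category is noted in [LS] and [S2]. Standard model theory can be found in [TZ], and standard set theory in [J].

## 2. A combinatorial principle

Let $Z$ be a nonempty Polish space. A *demand* of type $(r,k)$, where $r\ge0$ and $k\ge1$, is a pair of open sets
$$O\subseteq Z^r\times Z^k,\qquad W\subseteq Z^r\times Z^k\times Z^k$$
such that $(x,y,y)\in\overline W$ for all $(x,y)\in O$.

A *$\Delta$-system* of type $(r,k)$ consists of an $r$-tuple $\rho$, called the root, and $k$-tuples $u_\xi$ $(\xi<\omega_1)$, called the petals, with no repetitions among all their entries.

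For uncountable $\kappa$, let $\mathsf P(\kappa)$ be the following statement. Given $Z$, countably many dense open subsets $\mathcal D_j$ of finite powers of $Z$, and countably many demands $(O_j,W_j)$ of types $(r_j,k_j)$, there is a family $(z_\alpha)_{\alpha<\kappa}$ in $Z$ such that:

* **(P1)** $z_u\in\mathcal D_j$ for every $j$ and every injective tuple $u$ of the appropriate length.
* **(P2)** If $(\rho,(u_\xi))$ is a $\Delta$-system in $\kappa$ of type $(r_j,k_j)$, and $(z_\rho,z_{u_\xi})\in O_j$ for all $\xi$, then $(z_\rho,z_{u_\xi},z_{u_\zeta})\in W_j$ for some $\xi\ne\zeta$.

Here $z_u=(z_\alpha)_{\alpha\in u}$. Clearly $\mathsf P(\kappa)$ passes down to smaller uncountable cardinals.

Fix a complete metric on $Z$. To *$n$-shrink* a finite indexed family of nonempty open sets is to replace each by a nonempty open set whose closure lies inside it, so that:

* all diameters are at most $2^{-n}$;
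* for $j\le n$, every product of the appropriate number of distinctly indexed sets lies in $\mathcal D_j$.

This is always possible, since there are finitely many requirements and each $\mathcal D_j$ is dense and open.

**Proposition 2.1.** *If there is a nonmeagre set of size $\aleph_1$, then $\mathsf P(\aleph_1)$ holds.*

The guessing along almost disjoint sets in Step 2 follows an idea of Guzmán [G].

*Proof.* **Step 1: a tree of open sets.** We construct integers $w(\ell)\ge2$, levels $0=\ell_0<\ell_1<\cdots$, and nonempty open sets $U_s$ for $s\in\Sigma_\ell=\prod_{i<\ell}w(i)$. Start with $U_\emptyset=Z$. For a tuple $\bar s$ of nodes, $U_{\bar s}$ denotes the product of their sets, and $\bar s^\frown i$ is obtained by appending $i$ to every entry.

Call $[\ell_n,\ell_{n+1})$ *stage $n$*. Once $\Sigma_{\ell_n}$ is known, choose $\ell_{n+1}$ so that the nonempty injective tuples from $\Sigma_{\ell_n}$ can be listed as $\bar s^{\,\ell}$, for $\ell$ in stage $n$.

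A *task* at a level $\ell$ of stage $n$ is a triple $(j,\bar\tau,\bar\sigma)$ such that:

* $j\le n$;
* $\bar\tau$ is an injective $r_j$-tuple from $\Sigma_\ell$, no entry of which extends an entry of $\bar s^{\,\ell}$;
* $\bar\sigma$ is a $k_j$-tuple from $\Sigma_\ell$ extending $\bar s^{\,\ell}$ coordinatewise;
* $U_{\bar\tau}\times U_{\bar\sigma}\subseteq O_j$.

Choose $w(\ell)$ large enough to give each task its own two values $i_0,i_1<w(\ell)$. We arrange that
$$U_{\bar\tau'}\times U_{\bar\sigma^\frown i_0}\times U_{\bar\sigma^\frown i_1}\subseteq W_j \tag{1}$$
for every tuple $\bar\tau'$ of immediate successors of $\bar\tau$.

To do so, start with temporary sets $V_t=U_t$ for $t\in\Sigma_\ell$, and treat the tasks in turn. By the definition of a demand, $V_{\bar\tau}\times U_{\bar\sigma}\times U_{\bar\sigma}$ meets $W_j$. Choose a nonempty open box in the intersection. Its first $r_j$ factors replace the temporary sets of $\bar\tau$. Its other factors are assigned to $\bar\sigma^\frown i_0$ and $\bar\sigma^\frown i_1$.

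After the last task, assign $V_t$ to each node $t^\frown i$ that is still unassigned, and $\ell$-shrink the whole level. No node occurs in both a $\bar\tau$ and a $\bar\sigma$ at this level, so (1) holds.

**Step 2: the branches.** A *rule* for stage $n$ is a function $R$ assigning to each node of $\Sigma_{\ell_n}$ an extension in $\Sigma_{\ell_{n+1}}$. A branch $f$ *follows* $R$ if $f|\ell_{n+1}=R(f|\ell_n)$. Enumerate the rules for each stage in type $\omega$, with repetitions.

Fix a bijection $\nu:\omega^{<\omega}\to\omega$. For $y\in\omega^\omega$, put $A_y=\{\nu(y|m):m\in\omega\}$. At stage $\nu(y|m)$, let $y$ *prescribe* the $y(m)$-th rule. Distinct $y$ give almost disjoint infinite sets $A_y$. For any sequence of rules $(R_n)$, the set of $y$ that prescribe $R_n$ at infinitely many stages $n\in A_y$ is a dense $G_\delta$.

Let $\{y_\beta:\beta<\omega_1\}$ be nonmeagre, listed without repetition. Choose distinct branches $f_\alpha$ $(\alpha<\omega_1)$ such that, for every $\beta<\alpha$, the branch $f_\alpha$ follows all but finitely many of the rules prescribed by $y_\beta$. To choose $f_\alpha$, make the countably many sets $A_{y_\beta}$ $(\beta\le\alpha)$ disjoint by removing finitely many points from each. Follow the prescriptions on those with $\beta<\alpha$, and use the remaining one to make $f_\alpha$ differ from all earlier branches.

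Let $z_\alpha$ be the unique point of $\bigcap_\ell U_{f_\alpha|\ell}$. The shrinking gives (P1).

**Step 3: verification of (P2).** Suppose that $j$ and $(\rho,(u_\xi))$ form a counterexample. After thinning, there is $n_0\ge j$ such that for every $\xi$ the nodes $f_\alpha|\ell_{n_0}$, for $\alpha$ in $\rho u_\xi$, are distinct and their box lies in $O_j$.

Let $\ell$ belong to a stage $n\ge n_0$, and suppose $\bar s^{\,\ell}$ has length $k_j$. Let $\bar\sigma$ be a tuple from $\Sigma_\ell$ extending it. We claim that there is $i(\bar\sigma)<w(\ell)$ such that no petal passes through $\bar\sigma^\frown i(\bar\sigma)$.

This is clear if no petal passes through $\bar\sigma$. Otherwise $(j,f_\rho|\ell,\bar\sigma)$ is a task. If petals passed through both $\bar\sigma^\frown i_0$ and $\bar\sigma^\frown i_1$, then (1) would give the conclusion of (P2). This proves the claim.

For $n\ge n_0$, define a rule $R_n$ by extending all nodes of $\Sigma_{\ell_n}$ simultaneously, one level at a time. At level $\ell$, if $\bar s^{\,\ell}$ has length $k_j$ and has so far been extended to $\bar\sigma$, append $i(\bar\sigma)$ to these nodes. In all other cases append $0$. By construction, there is no petal all of whose branches follow $R_n$.

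Some $y_\beta$ prescribes $R_n$ for infinitely many $n$. Some petal has all its entries above $\beta$. All branches of this petal then follow $R_n$ for some $n\ge n_0$, a contradiction. ∎

**Proposition 2.2.** *Adding one Cohen real forces $\mathsf P(2^{\aleph_0})$.*

As in other constructions from a Cohen real (see [T]), we use that an uncountable set of ground-model objects in the extension has an infinite subset in the ground model $V$. This holds because the forcing is countable.

*Proof.* Force with finite sequences $(\mathcal P_0,\lambda_0,\mathcal P_1,\dots,\lambda_{n-1},\mathcal P_n)$, ordered by end-extension, where:

* $\mathcal P_0=\{2^\omega\}$;
* $\mathcal P_{i+1}$ is a finite clopen partition refining $\mathcal P_i$, each cell of which determines the first $i+1$ digits;
* $\lambda_i$ consists of a natural number and an injective tuple of cells of $\mathcal P_{i+1}$.

This forcing is countable and atomless, hence equivalent to Cohen forcing. Work in the extension, and let $Z$, $\mathcal D_j$ and $(O_j,W_j)$ be given there.

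We assign nonempty open sets $U_S\subseteq Z$ to the cells of the generic partitions, starting with $Z$. Give each cell of $\mathcal P_{n+1}$ the set of its parent. If $\lambda_n=(j,\bar S)$, the tuple $\bar S$ has length $r_j+2k_j$, and its box meets $W_j$, shrink the sets of $\bar S$ so that its box lies in $W_j$. Then $n$-shrink the level.

For $\eta\in2^\omega\cap V$, let $z_\eta$ be the unique point in all the sets $U_S$ with $\eta\in S$. The index set has size $2^{\aleph_0}$, and (P1) holds.

Take a $\Delta$-system as in (P2). After thinning, there is $n_0$ such that the box of the $\mathcal P_{n_0}$-cells of each $\rho u_\xi$ lies in $O_j$. Let $F\in V$ be an infinite set of petals.

Any condition can be extended to end with some $\mathcal P_n$, where $n\ge n_0$. Two distinct $u,v\in F$ lie coordinatewise in the same cells of $\mathcal P_n$. Extend once more, separating all entries of $\rho uv$ in $\mathcal P_{n+1}$ and letting $\lambda_n$ consist of $j$ and their cells. By density, such a step occurs in the generic sequence.

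At that step the parent box has the form $U\times U'\times U'$, with $U\times U'\subseteq O_j$. It therefore meets $W_j$, and the construction gives $(z_\rho,z_u,z_v)\in W_j$. ∎

## 3. A base model and a block

In Sections 3–5, $T$ is superstable and satisfies (I). Fix a finite set $C_0$ and a type $p_0$ over $C_0$ of infinite multiplicity. We work in a monster model. Tuples are finite, and so are sets called $B$, $C$ or $D$. A *finite equivalence relation over $C$* is a $C$-definable equivalence relation with finitely many classes. Each of its classes meets every model containing $C$.

Write $\downarrow$ for nonforking independence. Write $a\downarrow^m_C b$ if $\mathrm{tp}(a/Cb)$ is an isolated point of $\mathrm{NF}(\mathrm{tp}(a/C),Cb)$. For an infinite set $A$, the notation $a\downarrow^m_C A$ means that $a\downarrow^m_C b$ for all tuples $b$ from $A$. The following basic properties are known from Newelski's work; we include proofs since $T$ need not be small.

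We use the open mapping theorem in this form: if $p\in S(C)$ and $C\subseteq A\subseteq A'$, then restriction $\mathrm{NF}(p,A')\to\mathrm{NF}(p,A)$ is continuous, open and onto.

**Lemma 3.1.**

(a) *$a\downarrow^m_C b$ if and only if $b\downarrow^m_C a$.*

(b) *$a\downarrow^m_C bd$ if and only if $a\downarrow^m_C b$ and $a\downarrow^m_{Cb}d$.*

(c) *If $a\downarrow^m_C b$, there is a finite equivalence relation $E$ over $C$ such that $a'\equiv_Ca$, $E(a,a')$ and $a'\downarrow_Cb$ together imply $a'\equiv_{Cb}a$.*

*Proof.* (a) Let $\varphi(x,b)$ isolate $\mathrm{tp}(a/Cb)$ among the nonforking extensions. Suppose $b'\equiv_Cb$, $b'\downarrow_Ca$ and $\varphi(a,b')$. Choose $a'$ with $a'b\equiv_Cab'$. Isolation gives $a'b\equiv_Cab$. Hence $\varphi(a,y)$ isolates $\mathrm{tp}(b/Ca)$ among the nonforking extensions.

(b) Under a continuous open map, a point is isolated if and only if its image is isolated and it is isolated in its fibre. Apply this to restriction from $Cbd$ to $Cb$, using transitivity of nonforking.

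(c) The strong type of $a$ over $C$, together with the partial type defining $\mathrm{NF}(\mathrm{tp}(a/C),Cb)$, implies the isolating formula. Apply compactness. ∎

We use (a) and (b) freely from now on.

By a chain construction, choose a countable $\aleph_0$-homogeneous model $M$ containing $C_0$ and realizing $p_0$, with this closure property: whenever $C\subseteq B\subseteq M$ and $p\in S(C)$ is realized in $M$, every isolated point of $\mathrm{NF}(p,B)$ is realized in $M$. This is possible because each such space has only countably many isolated points.

Call a tuple *admissible* if its type over $\emptyset$ is realized in $M$. By homogeneity, if $C\subseteq M$ and $Ca$ is admissible, then $\mathrm{tp}(a/C)$ is realized in $M$. For small $T$ one can take $M$ saturated, and then every tuple is admissible.

**Lemma 3.2.**

(a) *If $Ca$ and $Cb$ are admissible and $a\downarrow^m_Cb$, then $Cab$ is admissible.*

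*For (b) and (c), let $C\subseteq M$, let $Ca$ be admissible, and let $E$ be a finite equivalence relation over $C$.*

(b) *Some $a'$ in $M$ satisfies $a'\equiv_Ca$ and $E(a,a')$.*

(c) *If $b\equiv_Ca$, some $\sigma\in\mathrm{Aut}(M/C)$ carries the $E$-class of $a$ to that of $b$.*

*Proof.* For (a), move $Cb$ into $M$ by an automorphism and use the closure property.

For (b), choose $d$ in $M$ with $E(a,d)$. Some nonforking extension of $\mathrm{tp}(a/C)$ to $Cd$ contains $E(x,d)$. By (I) an isolated one does, and it is realized in $M$.

For (c), apply (b) to $a$ and to $b$, and use that $M$ is countable and homogeneous. ∎

Call $C\subseteq M$ a *base* of $a$ if $Ca$ is admissible and $a\downarrow^m_CM$. Then $C$ is a base of every subtuple of $aC$. By Lemmas 3.1 and 3.2(a), every larger finite subset of $M$ is also a base of $a$.

**Lemma 3.3.** *There is a countable $N\succ M$ with the following properties.*

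* **(N1)** *Every tuple from $N$ has a base.*
* **(N2)** *Suppose $a$ is a tuple from $N$ with base $C$, $Cab$ is admissible, and $E$ is a finite equivalence relation over $Ca$. Then there is $b'$ in $N$ such that $b'\equiv_{Ca}b$, $E(b,b')$, and $C$ is a base of $ab'$.*

*Proof.* We build an increasing sequence of tuples, each having a base, and let $N$ be their union together with $M$. Let $e$ be the current tuple, and consider an instance of (N2) with $a$ from $M\cup e$. Enlarge $e$ to contain $a$, and choose a base $B\supseteq C$ of $e$.

Put $q=\mathrm{tp}(b/Ca)$. In the compact space $\mathrm{NF}(q,\mathrm{acl}^{eq}(Ca)\cup M\cup e)$, the $E$-class of $b$ defines a nonempty open set. For each tuple $d$ from $M$, the types whose restriction is isolated in $\mathrm{NF}(q,Ced)$ form a dense open set, by (I) and the open mapping theorem. The Baire category theorem gives $b'\models q$ with $E(b,b')$ and
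$$b'\downarrow^m_{Ca}Me.$$

It follows that $ab'\downarrow^m_CM$ and $eb'\downarrow^m_BM$. The tuple $Cab'$ is admissible, and so is $Beb'$ by Lemma 3.2(a). Thus $b'$ meets the requirement, and we continue with $eb'$.

There are only countably many admissible types and classes to consider at each step. Bookkeeping therefore gives (N1) and (N2). Finally, if $Ca$ is admissible, every consistent formula over $a$ has a solution $b$ with $Cab$ admissible. So $N$ is a model by the Tarski–Vaught test. ∎

Fix such an $N$. By (N2) with $a$ empty, fix also a realization $a_*$ of $p_0$ in $N$ with base $C_0$. Since $p_0$ is not algebraic, $a_*$ is not contained in $M$.

## 4. Generic families of blocks

Let $Z$ be the Polish group $\mathrm{Aut}(M/C_0)$. The sets $\mathrm{Aut}(M/D)h$, for $C_0\subseteq D\subseteq M$, form a neighbourhood base at $h$.

Given a family $(g_i)$ in $Z$, choose elementary embeddings $\iota_i$ of $N$ into the monster such that $\iota_i$ extends $g_i$ and the images $N_i$ are independent over $M$. We call the $N_i$ the *blocks* of the family. Types over $M$ are stationary, so the joint type of the blocks over $M$ depends only on $(g_i)$.

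Each block satisfies (N1) and (N2). Moreover, $C$ is a base of $\iota_ia$ if and only if $g_i^{-1}C$ is a base of $a$.

**Lemma 4.1.** *For a formula $\varphi$ over $M$ and tuples $a_1,\dots,a_k$ from $N$, the set of $\bar g\in Z^k$ for which $\varphi(\iota_1a_1,\dots,\iota_ka_k)$ holds is clopen.*

*Proof.* The relevant definition of $\mathrm{tp}(a_k/M)$ uses a tuple $d$ from $M$. By independence, the statement is equivalent to a fixed formula in $\iota_1a_1,\dots,\iota_{k-1}a_{k-1}$, the parameters of $\varphi$, and $g_k(d)$. Since $g_k(d)$ is locally constant, induction applies. ∎

Call $b_1,\dots,b_k$ *free over $D$* if $b_i\downarrow^m_Db_1\dots b_{i-1}$ for all $i$. By (I), every finite list of types over $D$ has a free realization.

**Lemma 4.2.** *Let $a_1,\dots,a_k$ be tuples from $N$, and let $\bar h\in Z^k$. Suppose that, for the family $\bar h$, the set $D\supseteq C_0$ is a base of each $\iota_ia_i$. Put $p_i=\mathrm{tp}(\iota_ia_i/D)$, and let $b_1,\dots,b_k$ be a free realization of $p_1,\dots,p_k$ over $D$. Then*
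$$\Big\{\bar g\in\prod_i\mathrm{Aut}(M/D)h_i:\ (\iota_ia_i)_i\equiv_D(b_i)_i\text{ for the family }\bar g\Big\}$$
*is nonempty and open.*

*Proof.* Throughout the displayed product, $\iota_ia_i$ realizes $p_i$ and has base $D$. These tuples are therefore independent over $D$. Among independent realizations of the $p_i$, the type of $(b_i)_i$ over $D$ is determined by the conjunction of the $k$ isolating formulas. Openness follows from Lemma 4.1.

For nonemptiness, choose the $g_i$ successively. After moving the $b$'s by an automorphism over $D$, we may suppose $b_l=\iota_la_l$ for $l<i$. Take $E$ from Lemma 3.1(c) for $b_i\downarrow^m_Db_1\dots b_{i-1}$. By Lemma 3.2(c), there is $\sigma\in\mathrm{Aut}(M/D)$ such that $g_i=\sigma h_i$ gives $E(\iota_ia_i,b_i)$. Then $\iota_ia_i$ and $b_i$ have the same type over $Db_1\dots b_{i-1}$. ∎

For tuples $a_1,\dots,a_k$ from $N$ and $B\subseteq M$, define $\mathcal D(\bar a,B)\subseteq Z^k$ as follows. It consists of those $\bar g$ for which the $\iota_ia_i$ have a common base $D\supseteq B\cup C_0$ over which they are free. By Lemma 4.2, this set is dense and open, and $\mathrm{tp}((\iota_ia_i)_i/B)$ is locally constant on it.

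Call a family in $Z$ *generic* if every tuple of distinctly indexed members belongs to all the sets $\mathcal D(\bar a,B)$ of its length. There are countably many such sets, so generic tuples are comeagre in each $Z^k$. In a generic family,
$$a\downarrow^m_C\ M\cup\bigcup_{j\ne i}N_j\qquad\text{whenever }a\subseteq N_i\text{ has base }C. \tag{2}$$
To see this, take a tuple $b$ from finitely many other blocks, and $B$ with $C\subseteq B\subseteq M$. Listing $a$ last gives $D\supseteq B$ with $a\downarrow^m_Db$. Since $a\downarrow^m_CD$, we get $a\downarrow^m_CDb$.

**Lemma 4.3.** *Every nonempty open subset of $Z$ contains two elements whose copies of $a_*$ are inequivalent under some finite equivalence relation over $C_0$.*

*Proof.* Consider $\mathrm{Aut}(M/D)h$, and let $x$ be the copy of $a_*$ given by $h$. Then $x\downarrow^m_{C_0}D$. Take $E_0$ from Lemma 3.1(c).

The strong types extending $p_0$ are infinite in number and conjugate over $C_0$. Hence the $E_0$-class of $x$ contains infinitely many of them. Choose $x'\models p_0$ in this class, independent from $D$ over $C_0$, with $\neg E(x,x')$ for some finite equivalence relation $E$ over $C_0$. Then $x'\equiv_Dx$.

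By Lemma 3.2(c), some $\sigma\in\mathrm{Aut}(M/D)$ carries the $E$-class of $x$ to that of $x'$. Take $h$ and $\sigma h$. ∎

## 5. Proof of Theorem A

### Finite partial isomorphisms

Let $(g_i)_{i\in I}$ and $(h_i)_{i\in I}$ be two generic families, with blocks $N_i$ and $N'_i$. A *matching* is a finite elementary map of the form
$$C\,a_{i_1}\dots a_{i_n}\longmapsto C'\,a'_{i_1}\dots a'_{i_n}.$$
Here the indices are distinct, $C,C'\subseteq M$, each $a_i\subseteq N_i$ has base $C$, and each $a'_i\subseteq N'_i$ has base $C'$. Empty tuples are allowed.

**Lemma 5.1.** *A matching can be extended so as to put any given element of $M$ into $C$, or any given element of $N_i$ into $a_i$. The same holds on the range side.*

*Proof.* Write $\bar a$ and $\bar a'$ for the two lists of tuples.

Let $d\in M$. By (2), $d\downarrow^m_{Ca_{i_1}\dots a_{i_{l-1}}}a_{i_l}$ for each $l$. Hence $d\downarrow^m_C\bar a$. Choose $d''$ with $C\bar ad\equiv C'\bar a'd''$, and take $E$ from Lemma 3.1(c) for $d''\downarrow^m_{C'}\bar a'$. Lemma 3.2(b) gives $d'\in M$ with $d'\equiv_{C'}d''$ and $E(d',d'')$. Since $\bar a'\downarrow_{C'}M$, we have $d'\equiv_{C'\bar a'}d''$. Add $d\mapsto d'$.

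Now let $b\in N_i$. By the first part, we may assume that $C$ is a base of $a_ib$. Let $e$ and $e'$ list the tuples with indices other than $i$. By (2), $b\downarrow^m_{Ca_i}e$. Choose $b''$ with $C\bar ab\equiv C'\bar a'b''$, and take $E$ from Lemma 3.1(c) for $b''\downarrow^m_{C'a'_i}e'$.

By (N2), there is $b'\in N'_i$ such that $b'\equiv_{C'a'_i}b''$, $E(b',b'')$, and $C'$ is a base of $a'_ib'$. By (2), $b'\downarrow_{C'a'_i}e'$. Hence $b'\equiv_{C'\bar a'}b''$. Add $b\mapsto b'$.

The range side is symmetric. ∎

### Demands for the chain condition

A *pattern* consists of tuples $c,c'$ from $M$ and tuples $a_1,\dots,a_n,a'_1,\dots,a'_n$ from $N$. Let $\bar g,\bar h\in Z^n$ have embeddings $\iota_i$ and $\iota'_i$. The pattern *holds* at $(\bar g,\bar h)$ if $c$ is a base of each $\iota_ia_i$, $c'$ is a base of each $\iota'_ia'_i$, and
$$c\,(\iota_ia_i)_i\equiv c'\,(\iota'_ia'_i)_i.$$

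Let $O$ be the interior of the set where the pattern holds. The base conditions are clopen, and the types are locally constant at generic points. So if $\bar g$ and $\bar h$ are generic and the pattern holds there, then $(\bar g,\bar h)\in O$.

Given $r<n$, form the *doubled pattern* by listing the tuples in the order
$$1,\dots,r,\quad r+1,\dots,n,\quad r+1,\dots,n.$$
Let $W$ be the interior of the set where the doubled pattern holds. Regard the coordinates $g_i,h_i$ with $i\le r$ as root coordinates.

**Lemma 5.2.** *$(O,W)$ is a demand of type $(2r,2(n-r))$.*

*Proof.* Let $\prod U_i\times\prod V_i\subseteq O$ be a nonempty open box. We must show that the correspondingly doubled box meets $W$.

Choose generic $\bar g\in\prod U_i$ and generic $\bar h\in\prod V_i$. The pattern gives a matching between these families. By Lemma 5.1, extend it to a matching $f$ whose bases $D$ and $D'=f(D)$ contain $C_0$ and satisfy
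$$\mathrm{Aut}(M/D)g_i\subseteq U_i,\qquad \mathrm{Aut}(M/D')h_i\subseteq V_i\qquad(i\le n).$$
Put $p_i=\mathrm{tp}(\iota_ia_i/D)$. Then $f(p_i)=\mathrm{tp}(\iota'_ia'_i/D')$.

Let $q$ be the type over $D$ of a free realization of the doubled list of the $p_i$. Then $f(q)$ is the type of a free realization of the doubled list of the $f(p_i)$. Apply Lemma 4.2 on each side. This gives a nonempty open subset of the doubled box on which the two types are $q$ and $f(q)$.

The base conditions for $c$ and $c'$ persist on this set, because $c\subseteq D$ and $c'\subseteq D'$. So the set lies in $W$. ∎

### Demands against embeddings

Fix tuples $a_1,\dots,a_n$ from $N$, a number $r\le n$, and put $k=n-r+1$. A point of $Z^r\times Z^k\times Z^k$ determines the following tuples in its blocks:

* $b$, consisting of the copies of $a_1,\dots,a_r$ in the respective root blocks;
* $b',x'$, consisting of the copies of $a_{r+1},\dots,a_n$ and of $a_*$ in the respective blocks of the next $k$ coordinates;
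* $b'',x''$, defined likewise from the last $k$ coordinates.

Fix parameter-free formulas $\psi(w,v)$ and $\theta(y,w,v,v')$, where $v,v',y$ have the lengths of $b,b',a_*$, and $w$ begins with a tuple $w_0$ of length $|C_0|$. For a finite equivalence relation $E(y,y';C_0)$, let $\chi_E(b,b',b'')$ be
$$\exists w\,y\,y'\,\big[\psi(w,b)\wedge\theta(y,w,b,b')\wedge\theta(y',w,b,b'')\wedge E(y,y';w_0)\big].$$
Let $W$ be the set of points at which, for some $E$, the statements $\chi_E(b,b',b'')$ and $E(x',x'';C_0)$ have different truth values.

**Lemma 5.3.** *$(Z^{r+k},W)$ is a demand.*

*Proof.* The set $W$ is open by Lemma 4.1. Take a point whose two groups of $k$ coordinates coincide. Let $U$ be a neighbourhood of the coordinate producing $x'$ and $x''$. Choose $g,g'\in U$ and $E$ by Lemma 4.3.

Replacing those two coordinates by $(g,g)$ makes $E(x',x'';C_0)$ true. Replacing them by $(g,g')$ makes it false. Neither change affects $\chi_E$. So one of the two resulting points lies in $W$. ∎

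### The models

By [BLS], we may assume that $T$ is classifiable. We use the following theorem of Shelah [S1, Chapter XII]: in a classifiable theory, there is a constructible model over the union of any independent tree of countable models. We need it only for a family of extensions of $M$ that is independent over $M$.

We also use three standard facts about a model constructible over a set $A$ (see [TZ, §5.3]):

* it is atomic over $A$, and has size at most $|A|+\aleph_0$;
* it is unique up to isomorphism over $A$;
* each countable subset lies in a countable set $H$ such that the model is atomic over $A\cup H$.

For the last fact, close the subset under the parameters used in the construction.

By Section 2, $\mathsf P(\kappa)$ holds. Apply it to $Z$, the sets $\mathcal D(\bar a,B)$, and all the demands of Lemmas 5.2 and 5.3. There are countably many of these. We obtain a generic family $(g_\alpha)_{\alpha<\kappa}$ with blocks $N_\alpha$.

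For $X\subseteq\kappa$ of size $\kappa$, let $M_X$ be constructible over $A_X=\bigcup_{\alpha\in X}N_\alpha$. Then $|M_X|=\kappa$.

**Lemma 5.4.** *If $X\cap Y=\emptyset$, some ccc forcing makes $M_X$ and $M_Y$ isomorphic.*

*Proof.* Fix a bijection $\pi:X\to Y$. Force with the matchings between $(g_\alpha)_{\alpha\in X}$ and $(g_{\pi\alpha})_{\alpha\in X}$, ordered by extension. By Lemma 5.1, the generic union is an elementary bijection $A_X\to A_Y$. A construction remains a construction in a forcing extension. So uniqueness of constructible models gives $M_X\cong M_Y$ there.

Now take $\omega_1$ matchings. By the $\Delta$-system lemma and the countability of the set of patterns, we may assume that they have the same pattern, on index tuples $\rho u_\xi$ with the $u_\xi$ pairwise disjoint. If the $u_\xi$ are empty, the matchings are equal.

Otherwise, since $X\cap Y=\emptyset$, the root $(\rho,\pi\rho)$ and the petals $(u_\xi,\pi u_\xi)$ form a $\Delta$-system in $\kappa$. The corresponding points lie in the set $O$ of the pattern. By (P2) and Lemma 5.2, the doubled pattern holds for some $\xi\ne\zeta$. This says that the union of those two matchings is a matching. ∎

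**Lemma 5.5.** *If $X\setminus Y$ is uncountable, there is no elementary embedding $F:M_X\to M_Y$.*

*Proof.* Suppose there is, and put $x_\alpha=\iota_\alpha a_*$. Choose a countable $H\supseteq F(M)$ in $M_Y$ such that $M_Y$ is atomic over $A_Y\cup H$. For each $\alpha\in X\setminus Y$, choose a formula isolating $\mathrm{tp}(Fx_\alpha/A_YH)$.

After thinning to an uncountable set, these formulas are instances of a single $\theta$ and use the same tuple $e$ from $H$. We may assume $e$ begins with $F(C_0)$. Choose also a formula isolating $\mathrm{tp}(e/A_Y)$.

For each $\alpha$, the parameters from $A_Y$ in these two formulas lie in finitely many blocks. Apply the $\Delta$-system lemma, thin again, and add dummy variables. We may then assume that
$$\psi(w,b)\text{ isolates }\mathrm{tp}(e/A_Y),\qquad \theta(y,e,b,b_\alpha)\text{ isolates }\mathrm{tp}(Fx_\alpha/A_YH).$$
Here $b$ consists of copies of $a_1,\dots,a_r$ in the blocks of a fixed root $\rho\subseteq Y$. The tuples $b_\alpha$ consist of copies of fixed $a_{r+1},\dots,a_n$ in the blocks of pairwise disjoint tuples $v_\alpha\subseteq Y\setminus\rho$, which may be empty.

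Let $E$ be a finite equivalence relation over $C_0$. Every class of $E(\cdot,\cdot;FC_0)$ meets $F(M)\subseteq H$. Hence all solutions of $\theta(y,e,b,b_\alpha)$ lie in the class of $Fx_\alpha$. Since $\psi$ isolates $\mathrm{tp}(e/A_Y)$, the formula $\chi_E(b,b_\alpha,b_\beta)$ holds if and only if it holds with witness $w=e$. Therefore
$$\chi_E(b,b_\alpha,b_\beta)\iff E(Fx_\alpha,Fx_\beta;FC_0)\iff E(x_\alpha,x_\beta;C_0).$$

This holds for every $E$ and all remaining $\alpha\ne\beta$. It contradicts (P2) for the demand of Lemma 5.3, applied to the root $\rho$ and the petals $(v_\alpha,\alpha)$. ∎

Finally, partition $\kappa$ into sets $Y$ and $I$ of size $\kappa$, and identify $I$ with $\kappa\times\kappa\times2$. For $s:\kappa\to2$, put
$$X_s=\{(\alpha,\beta,s(\alpha)):\alpha,\beta<\kappa\}.$$
Then $|X_s\setminus X_t|=\kappa$ for $s\ne t$. By Lemmas 5.4 and 5.5, the model $M^*=M_Y$ and the models $M_{X_s}$ prove Theorem A. ∎

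## 6. Proof of Theorem B

We construct a profinite group action with countably many orbits on tuples, in which the images of two close points nearly determine a group element.

### The action

We define finite permutation groups $G_n$ on sets $\Omega_n$, with compatible surjections $G_{n+1}\to G_n$ and $\Omega_{n+1}\to\Omega_n$. Let $\Omega_0$ be a point, let $\Omega_1=\{0,1\}$, and let $G_1=\mathrm{Sym}(\Omega_1)$.

Let $n\ge1$. Distinct points of $\Omega_n$ are *siblings* if they have the same image in $\Omega_{n-1}$. Let $J_n$ be the set of ordered pairs of siblings. Let $J_n(u)$ consist of the pairs having $u$ as a coordinate. Put
$$\Omega_{n+1}=\{(u,f):u\in\Omega_n,\ f:J_n(u)\to G_n\},$$
with projection $(u,f)\mapsto u$.

For $g\in G_n$ and $t:J_n\to G_n$, let $[g,t]$ be the permutation sending $(u,f)$ to $(gu,f')$, where
$$f'(ge)=\begin{cases}g\,f(e)\,t(e)&\text{if $u$ is the first coordinate of $e$,}\\ f(e)\,t(e)&\text{if $u$ is the second coordinate of $e$.}\end{cases}$$
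One computes
$$[g',t']\circ[g,t]=[g'g,\ e\mapsto t(e)t'(ge)].$$
So these permutations form a group $G_{n+1}$, which maps onto $G_n$ by $[g,t]\mapsto g$. By induction, each point has at least two preimages at the next level.

Let $\Omega=\varprojlim\Omega_n$ and $G=\varprojlim G_n$. Write $x|n$ and $g|n$ for the projections, and let $K_n$ be the kernel of $G\to G_n$.

**Lemma 6.1.**

(a) *Let $n\ge1$. If $x_1,\dots,x_k\in\Omega$ are distinct at level $n-1$, and $y_i|n=x_i|n$ for all $i$, then some $g\in K_n$ sends each $x_i$ to $y_i$.*

(b) *If $x\ne x'$, $x|m=x'|m$, and $g\in G$ fixes both points, then $g\in K_m$.*

*Proof.* (a) Let $l\ge n$. The points $u_i=y_i|l$ are distinct and no two are siblings. Hence the sets $J_l(u_i)$ are disjoint. Given lifts $(u_i,f_i)$ and $(u_i,f'_i)$, we can therefore choose $t$ with $t(e)=f_i(e)^{-1}f'_i(e)$ for all $e\in J_l(u_i)$ and all $i$. Then $[1,t]$ sends the first lifts to the second.

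So an element of $K_n$ that works at level $l$ can be corrected by an element of $K_l$ to work at level $l+1$. Conclude by compactness.

(b) Let $n>m$ be least with $u=x|n\ne v=x'|n$. Put $e=(u,v)\in J_n$, and write
$$x|(n+1)=(u,f),\qquad x'|(n+1)=(v,f'),\qquad g|(n+1)=[h,t].$$
Since $h$ fixes $e$, the two fixed-point equations give $f'(e)=f'(e)t(e)$ and $f(e)=hf(e)t(e)$. Hence $t(e)=1$, and then $h=1$. ∎

By (a), $G$ is transitive on $\Omega$, and the orbit of every injective tuple is open. So $G$ has countably many orbits on each $\Omega^k$. The finite systems are the same in every forcing extension, so Lemma 6.1 holds there too.

### The theory

For all $n,k$ and each orbit $O$ of $G_n$ on $\Omega_n^k$, take a $k$-ary relation symbol $R_O$ of level $n$. Let $L_n$ consist of the symbols of level at most $n$. Using the projections, $\Omega_n$ is an $L_n$-structure. Its automorphism group is $G_n$, and every partial isomorphism extends to an automorphism. Let $E_n$ be the symbol for the diagonal of $\Omega_n^2$.

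The theory $T^*$ says, for every $n$:

* $E_n$ is an equivalence relation with infinite classes;
* the relations of $L_n$ are $E_n$-invariant;
* the quotient by $E_n$ satisfies the theory of the finite $L_n$-structure $\Omega_n$, and so is isomorphic to it.

The space $\Omega$ is a model. Back-and-forth in each $L_n$ shows that $T^*$ is complete and eliminates quantifiers.

For $A\models T^*$, the isomorphisms $A/E_n\to\Omega_n$ form an inverse system of nonempty finite sets. By König's lemma there is a *coordinate map* $\pi:A\to\Omega$, with dense range, such that
$$A\models R_O(\bar a)\iff\pi(\bar a)|n\in O$$
for each $R_O$ of level $n$.

The type of $\bar a$ is determined by its equalities and the $G$-orbit of $\pi(\bar a)$. Thus $T^*$ is small and has a unique 1-type. That type has infinite multiplicity, since the number of $E_n$-classes is unbounded.

A non-algebraic 1-type over a model is determined by its $E_n$-classes. So there are at most $2^{\aleph_0}$ such types over any model. Hence $T^*$ is superstable and weakly minimal.

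Let $A,A'$ have coordinate maps $\pi,\pi'$, with ranges $S,S'$. Then $A\cong A'$ if and only if some $g\in G$ satisfies
$$gS=S'\qquad\text{and}\qquad|\pi^{-1}(x)|=|\pi'^{-1}(gx)|\ \text{ for all }x\in S. \tag{3}$$
Indeed, an isomorphism induces compatible automorphisms of the $\Omega_n$, and these give $g$. Conversely, given $g$, any choice of bijections between corresponding fibres is an isomorphism.

### No twins

Let $\mathbb Q$ be a ccc forcing that forces $A\cong A'$. Assume that $\mathbb Q$ is $\sigma$-linked, or that $\mathrm{MA}_{\aleph_1}$ or OCA holds. We show that $A\cong A'$ in the ground model $V$.

Choose coordinate maps in $V$, and a name $\dot g$ for a witness to (3). Since cardinals are preserved, equality of fibre sizes has the same meaning in both universes.

Suppose first that $S$ is countable. Then so is $S'$. The existence of a witness to (3) is a $\Sigma^1_1$ statement about a real coding $S$, $S'$, and the pairs with equal fibre sizes. By absoluteness it holds in $V$.

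Now suppose $S$ is uncountable, and fix $S_0\subseteq S$ of size $\aleph_1$. For $m\in\omega$ and $h\in G_m$, define in $V$
$$P_{m,h}=\{(x,y)\in S_0\times S':\ \text{some condition forces }\dot gx=y\text{ and }\dot g|m=h\}.$$
By the chain condition, $|P_{m,h}|\le\aleph_1$. Call $(x,y)$ and $(x',y')$ *$h$-compatible* if some $g'\in G$ with $g'|m=h$ sends $x$ to $y$ and $x'$ to $y'$. By compactness this can be tested on the finite levels, so it is closed and absolute.

**Claim.** *Each $P_{m,h}$ is a countable union of sets of pairwise $h$-compatible points.*

*Proof.* Choose a witnessing condition $q_z$ for each $z\in P_{m,h}$. If $q_z$ and $q_{z'}$ are compatible, then $z$ and $z'$ are $h$-compatible, by absoluteness. This proves the claim when $\mathbb Q$ is $\sigma$-linked.

Under $\mathrm{MA}_{\aleph_1}$, every ccc poset of size at most $\aleph_1$ is $\sigma$-centred. The conditions $q_z$ lie in such a suborder of $\mathbb Q$, obtained by closing under witnesses to compatibility. The claim follows again.

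OCA [T] says that an open graph on a separable metric space is countably chromatic or has an uncountable clique. The graph of $h$-incompatibility on $P_{m,h}$ is open. It has no uncountable clique, by the chain condition. ∎

Refine these countably many pieces so that, within each piece of $P_{m,h}$, all first coordinates agree at level $m$.

Pass to a generic extension, and let $g$ be the value of $\dot g$. The set
$$\Gamma=\{(x,gx):x\in S_0\}$$
is uncountable. For every $m$, it is contained in $P_{m,g|m}$.

Suppose a piece of $P_{m,h}$ contains two points of $\Gamma$, with first coordinates $x\ne x'$. Some $g'$ with $g'|m=h$ agrees with $g$ at $x$ and $x'$. Lemma 6.1(b), applied to $g'^{-1}g$, gives $h=g|m$. Consequently $\Gamma\cap P_{m,h}$ is countable whenever $h\ne g|m$.

Choose $z\in\Gamma$ outside all these countable sets. For every $m$, the element $g|m$ is then the unique $h\in G_m$ with $z\in P_{m,h}$. Both $z$ and the family $(P_{m,h})$ belong to $V$. Therefore $g\in V$, and (3) shows that $A\cong A'$ in $V$. This proves Theorem B. ∎

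## References

[BLS] J. T. Baldwin, M. C. Laskowski and S. Shelah, *Forcing isomorphism*, J. Symbolic Logic 58 (1993); arXiv:math/9301208.

[G] O. Guzmán, *The onto mapping of Sierpiński and nonmeager sets*, J. Symbolic Logic 82 (2017).

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

[LS] M. C. Laskowski and S. Shelah, *Forcing isomorphism II*, J. Symbolic Logic 61 (1996), 1305–1320; arXiv:math/0011169.

[N] L. Newelski, *Meager forking and m-independence*, Doc. Math., Extra Volume ICM 1998, II, 33–42.

[S1] S. Shelah, *Classification Theory*, second edition, North-Holland, 1990.

[S2] S. Shelah, *On what I do not understand (and have something to say), model theory*, arXiv:math/9910158.

[S3] S. Shelah, *Twins: non-isomorphic models forced to be isomorphic. Part I*, arXiv:2505.02088.

[T] S. Todorčević, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.

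[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Cambridge University Press, 2012.
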